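\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\first}{\mathsf{first}}
\newcommand{\AND}{\mathsf{AND}}
\newcommand{\rt}{\varnothing}
\renewcommand{\bar}{\overline}
\renewcommand{\hat}{\widehat}

\title{On Approximate Polymorphisms with Repeated Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that approximate polymorphisms of a Boolean predicate are close to exact polymorphisms whenever the marginals of the test agree. Let $\mu$ be a distribution with support $P\subseteq\bits^m$ whose marginals are all equal, and let $f\colon\bits^n\to\bits$ satisfy
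\[
\Pr_{(x_1,\dots,x_m)\sim\mu^{\otimes n}}\big[(f(x_1),\dots,f(x_m))\in P\big]\ge1-\delta .
\]
We show that $f$ is $\eps$-close to a polymorphism of $P$, where $\eps\to0$ as $\delta\to0$, uniformly in $n$. More generally, for any marginals, an approximate generalized polymorphism $(f_1,\dots,f_m)$ can be corrected to an exact one in which equal functions with equal marginals remain equal. This answers a question of Alekseev and Filmus, whose theorem corrects each occurrence of a function separately.

We also show that the alphabet size is best possible. The statement is false over every alphabet with at least three letters. Over six letters, there is a predicate with uniform marginals whose polymorphisms cannot be tested with $n^{0.24}$ queries by any algorithm.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

Linearity testing~\cite{BLR}, quantitative versions of Arrow's theorem~\cite{Kalai,Mossel,Keller}, the removal lemma for Kneser graphs~\cite{FR} and AND testing~\cite{FLMM} are all instances of one stability problem. Fix a finite alphabet $\Sigma$, a nonempty predicate $P\subseteq\Sigma^m$ and a distribution $\mu$ whose support is $P$. Which functions $f\colon\Sigma^n\to\Sigma$ satisfy
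\begin{equation}\label{eq:test}
\Pr_{(x_1,\dots,x_m)\sim\mu^{\otimes n}}\big[(f(x_1),\dots,f(x_m))\in P\big]\ge1-\delta\,?
\end{equation}
The solutions for $\delta=0$ are called the \emph{polymorphisms} of $P$. One would like to show that when $\delta$ is a small constant, every solution is close to a polymorphism.

This requires an assumption on $\mu$. If two of its marginals differ, then the corresponding queries in~\eqref{eq:test} fall in essentially disjoint parts of $\Sigma^n$, and $f$ may imitate a different function on each part. Chase, Filmus, Minzer, Mossel and Saurabh~\cite{CFMMS} use this to give a counterexample for the predicate $z=\neg(x\wedge y)$. The single-function problem is therefore natural when the marginals are equal. For other distributions, one allows several functions.

\begin{definition}
A tuple $(x_1,\dots,x_m)$ of vectors in $\Sigma^n$ is a \emph{$P$-input} if $(x_{1,c},\dots,x_{m,c})\in P$ for all $c\in[n]$. Functions $f_1,\dots,f_m\colon\Sigma^n\to\Sigma$ form a \emph{generalized polymorphism} of $P$ if the \emph{output} $(f_1(x_1),\dots,f_m(x_m))$ lies in $P$ for every $P$-input. Their \emph{error} is the probability that the output lies outside $P$ when $(x_1,\dots,x_m)\sim\mu^{\otimes n}$.
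\end{definition}

The works cited above each treat particular predicates. In~\cite{CFMMS}, the problem is solved for graphs of Boolean functions with uniformly random arguments, and the case of general predicates is left open. Alekseev and Filmus~\cite{AF} then proved the following theorem for all Boolean predicates. Below, $\mu_j$ is the $j$th marginal of $\mu$.

\begin{theorem}[\cite{AF}]\label{thm:af}
Let $\mu$ be a distribution with support $P\subseteq\bits^m$. For every $\eps>0$ there is $\delta>0$ such that the following holds for all $n$. If $f_1,\dots,f_m\colon\bits^n\to\bits$ have error at most $\delta$, then there is a generalized polymorphism $(g_1,\dots,g_m)$ of $P$ with $\Pr_{x\sim\mu_j^{\otimes n}}[f_j(x)\ne g_j(x)]\le\eps$ for all $j$.
\end{theorem}

\paragraph{The issue of repeated functions:}
applied to a solution of~\eqref{eq:test}, Theorem~\ref{thm:af} returns $m$ functions close to $f$. They need not coincide, even when all marginals do, so the theorem does not produce a polymorphism. Alekseev and Filmus ask, among their concluding open questions, whether one can also guarantee that $g_i=g_j$ whenever $f_i=f_j$ and $\mu_i=\mu_j$. They obtain this guarantee for monotone predicates, for parity predicates, and in some further cases where it can be read off a description of the exact solutions.

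The difficulty is that identifying functions lets corrections feed back into themselves. Changing $f$ on a few points to satisfy the constraints in which it plays one role may violate constraints in which it plays another, and this can repeat without an evident bound.

\subsection{Main Results}

\subsubsection{Boolean Predicates}
Our main result is a positive answer to this question, for every Boolean predicate and every distribution supported on it.

\begin{theorem}\label{thm:main}
Let $\mu$ be a distribution with support $P\subseteq\bits^m$. For every $\eps>0$ there is $\delta>0$ such that the following holds for all $n\ge1$. If $f_1,\dots,f_m\colon\bits^n\to\bits$ have error at most $\delta$, then there is a generalized polymorphism $(g_1,\dots,g_m)$ of $P$ such that:
\begin{enumerate}
\item $\Pr_{x\sim\mu_j^{\otimes n}}[f_j(x)\ne g_j(x)]\le\eps$ for all $j$, and
\item $g_i=g_j$ whenever $f_i=f_j$ and $\mu_i=\mu_j$.
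\end{enumerate}
In particular, if all marginals of $\mu$ are equal, then every $f$ satisfying~\eqref{eq:test} is $\eps$-close to a polymorphism of $P$.
\end{theorem}

\subsubsection{Larger Alphabets}
Theorem~\ref{thm:main} is special to two letters.

\begin{theorem}\label{thm:three}
For every finite $\Sigma$ with $|\Sigma|\ge3$ there is a distribution $\mu$ with support $P\subseteq\Sigma^5$, all of whose marginals are equal, such that the following holds. For every $n$ there is $f\colon\Sigma^n\to\Sigma$ that satisfies~\eqref{eq:test} with $\delta=4\cdot3^{-n}$, while every polymorphism $g$ of $P$ has
\[
\Pr_{x\sim\mu_1^{\otimes n}}[f(x)\ne g(x)]\ge\tfrac13-3^{-n}.
\]
\end{theorem}

\begin{remark}
Our proof of Theorem~\ref{thm:main} uses Theorem~\ref{thm:af} as a black box. It is a compactness argument, and we do not obtain an explicit bound on $\delta$. Also, Alekseev and Filmus conjecture that Theorem~\ref{thm:af} itself holds over all finite alphabets. We do not settle that conjecture: the function in Theorem~\ref{thm:three} is close to a \emph{generalized} polymorphism.
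\end{remark}

\subsection{Applications}

\subsubsection{Testing Polymorphisms}
Call a predicate \emph{$\nu$-balanced} if it is the support of a distribution whose marginals all equal $\nu$. An $\eps$-tester for a property is a query algorithm that accepts functions with the property and rejects functions $\eps$-far from it under $\nu^{\otimes n}$, in each case with probability at least $2/3$.

\begin{theorem}\label{thm:testing}
The following hold.
\begin{enumerate}
\item Let $\Gamma$ be a finite set of $\nu$-balanced Boolean predicates. The property of being a polymorphism of all predicates in $\Gamma$ has a non-adaptive $\eps$-tester with one-sided error, whose query complexity does not depend on $n$.
\item Let $\nu$ be uniform on six letters. There are $\eps>0$ and a $\nu$-balanced predicate $P$ of arity $4$ such that every $\eps$-tester for being a polymorphism of $P$ makes at least $n^{1/4-o(1)}$ queries.
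\end{enumerate}
\end{theorem}

Balance cannot be dropped from the first item. The polymorphisms of $x\le y$ are the monotone functions, and testing monotonicity takes polynomially many queries~\cite{BB}.

\subsubsection{Judgment Aggregation}
In judgment aggregation~\cite{DH,Nehama}, $P$ is the set of consistent opinions on $m$ binary issues, each of $n$ voters holds an opinion drawn from $\mu$, and $f_j$ aggregates the votes on issue $j$. A standard requirement is that the same rule be used for all issues, or for all issues of the same kind. Theorem~\ref{thm:main} says that a nearly consistent aggregator can be made fully consistent without giving up this requirement, provided that issues sharing a rule have the same marginal.

\subsection{Trees of Polymorphisms}
Our main tool is an application of Theorem~\ref{thm:af} to a larger predicate. Take many copies of $P$, arranged in a tree of bounded depth. Glue each copy to its parent along one pair of positions that carry the same function and the same marginal. Because the marginals match and the tree has no cycles, the copies of $\mu$ combine into one distribution, and the given functions have small error under it. Theorem~\ref{thm:af} then returns an exact generalized polymorphism of $P$ at every node, and neighboring nodes agree \emph{exactly} on the glued function.

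Such a tree lets us reason as if equal functions had remained equal, as long as the reasoning has bounded depth. Most of the proof is devoted to showing that over two letters, bounded depth is enough.

Gluing conditionally independent copies of a distribution is a known device; the path trick of~\cite{BKM,BKLM} is an example. The link between trees and local propagation goes back to Feder and Vardi~\cite{FV}.

\subsection{Future Works}
It would be interesting to know whether Theorem~\ref{thm:main} holds with $\delta$ polynomial in $\eps$, and to characterize the predicates over larger alphabets for which it holds. Both of our counterexamples use a symmetry of the alphabet that has a fixed letter. We do not know whether there are obstructions of a different kind.

\subsection{Preliminaries}

\paragraph{General notation.}
We view a tuple of vectors as a matrix. Its rows are indexed by the \emph{positions} of the predicate and its \emph{columns} by $[n]$. We write $P|_I$ for the projection of $P$ to a set $I$ of positions, identify $\bits$ with $\F_2$, and denote unit vectors by $e_i$.

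Let $\pi_p$ be the product distribution on $\bits^n$ with bit mean $p$, and let $d_p(f,g)=\Pr_{\pi_p}[f\ne g]$. The complement of $x$ is $\bar x$, and the \emph{dual} of $f$ is $f^\dagger(x)=1-f(\bar x)$. Note that $d_{1-p}(f^\dagger,g^\dagger)=d_p(f,g)$. A \emph{$K$-junta} depends on at most $K$ variables, and \emph{affine} always means affine over $\F_2$.

We use the $p$-biased Fourier expansion~\cite[Chapter 8]{OD}. If $f\colon\bits^n\to\bits$, $x\sim\pi_p$, and $x'$ is obtained from $x$ by resampling the variables outside $T$, then
\begin{equation}\label{eq:resample}
\Pr[f(x)=0,\ f(x')=1]=\E\big[\mathrm{Var}(f\mid x_T)\big]=\sum_{S\not\subseteq T}\hat f(S)^2 .
\end{equation}

It is convenient to have the negation of every position available as a position.

\begin{definition}\label{def:signed}
A nonempty predicate $P\subseteq\bits^L$ is \emph{signed} if no position is constant on $P$, and $L$ has an involution $j\mapsto\bar j$ such that $a_{\bar j}=1-a_j$ for all $a\in P$ and $j\in L$.
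\end{definition}
Every generalized polymorphism $g=(g_j)_{j\in L}$ of a signed predicate satisfies $g_{\bar j}=g_j^\dagger$.

\section{Proof Overview}

We regard the conclusion of Theorem~\ref{thm:main} as a large constraint satisfaction problem. Its variables are the values of the corrected functions, with one truth table for each class of equal functions. We copy most of the values from $f$, and must fill in the rest.

\subsection{From Predicates to Clauses}
We first replace $P$ by constraints of the form ``the output on $I$ is not in $V$'', where $V$ is a subspace of $\F_2^I$. When $V=\{0\}$, this is a clause. We call a function \emph{rigid} if it is close to a bounded junta or to an affine function, and \emph{loose} otherwise. A rigid function has a unique natural correction, and a small gadget forces every node of the tree to use it.

Apart from equations in two variables and constraints that hold automatically, a loose function can occur only at a position where $V$ vanishes. Thus, once the rigid functions are fixed, we are left with a system of clauses.

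\subsection{Cycles Force Juntas}
If positions $i$ and $j$ share a clause, then $g_j^\dagger\le g_i$. We record these inequalities in a directed graph on the loose classes, and show that it is acyclic.

A clause of width two gives a strict inequality between marginals, so any cycle uses a wider constraint. That constraint gives a stronger statement: $g_j^\dagger(x')\le g_i(x)$ whenever $x$ and $x'$ agree on a set $T$ that is determined by the other rows. Following the cycle down the tree brings us back to the function $f_i$ and to its marginal, and shows that $f_i$ essentially depends only on $T$. There are so many choices for $T$ that $f_i$ must be close to a junta, contrary to its being loose.

\subsection{Filling in the Missing Values}
We now run unit propagation. By acyclicity, every derivation has bounded depth and can be replayed inside the tree, so no contradiction arises. Acyclicity also provides default values for the remaining variables, such that every clause has at most one loose literal that is not true by default. This is the renaming of a formula into Horn form by means of its implication graph~\cite{Lewis,APT}, and it satisfies all remaining clauses.

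\section{Exact Generalized Polymorphisms and Their Properties}

\subsection{Complements of Subspaces}
The following lemma is a form of Zhuk's description of key relations on two elements as disjunctions of linear equations~\cite{Zhuk}; see also~\cite{DZ}. We include a proof of the version we need.

\begin{lemma}\label{lem:constraints}
Let $P\subseteq\bits^L$ be signed. There is a finite list of pairs $(I,V)$, called \emph{constraints}, in which $I\subseteq L$, $|I|\ge2$, and $V$ is a subspace of $\F_2^I$ containing no unit vector. Writing $R=\F_2^I\setminus V$, they have the following properties.
\begin{enumerate}
\item $P|_I\subseteq R$, with equality if $|I|=2$.
\item If $g$ is a generalized polymorphism of $P$, then $(g_i)_{i\in I}$ is a generalized polymorphism of $R$.
\item If $a\in\bits^L\setminus P$ and $a_{\bar j}=1-a_j$ for all $j$, then $a_I\in V$ for some constraint $(I,V)$.
\end{enumerate}
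\end{lemma}
\begin{proof}
We construct a constraint for each $a$ as in the third item. The set $\{j:a_j=0\}$ contains one of $j,\bar j$ for each $j$, so no element of $P$ vanishes on it. Let $I$ be a minimal subset of it with $0\notin P|_I$. Then $|I|\ge2$ as no position is constant, and minimality gives $e_i\in P|_I$ for all $i\in I$.

Call $R\subseteq\F_2^I$ \emph{invariant} if it satisfies the second item, for all $n$. The projection $P|_I$ is invariant, since its inputs extend column by column to $P$-inputs. If $|I|=2$, take $R=P|_I$; its complement is $\{00\}$ or $\{00,11\}$. Otherwise, let $R$ be a maximal invariant set with $P|_I\subseteq R$ and $0\notin R$. It remains to prove that $V=\F_2^I\setminus R$ is a subspace.

Let $v\in V$. Consider all outputs of generalized polymorphisms of $P$, restricted to $I$, on matrices with columns in $R\cup\{v\}$. Generalized polymorphisms include the coordinate projections and are closed under composition. Hence this set of outputs is invariant and contains $R\cup\{v\}$, and by maximality it contains $0$. Fix a generalized polymorphism and a matrix that give the output $0$. For $z\in\F_2^I$, let $u(z)$ be the output after every column equal to $v$ is replaced by $z$. Then $u(R)\subseteq R$, $u(v)=0$, and $u(z)_i$ depends only on $z_i$. So for some $J\subseteq I$,
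\[
u(z)_i=0\quad\text{for }i\in J,\qquad\qquad u(z)_i=z_i+v_i\quad\text{for }i\notin J .
\]
This gives $u(u(0))=0$, and therefore $u(0)\notin R$. If $i\in J$, then $u(e_i)=u(0)\notin R$, which contradicts $e_i\in R$. Thus $J$ is empty and $u(z)=z+v$. It follows that $R+v=R$, and so $V+v=V$. As $v\in V$ was arbitrary, $V$ is a subspace.
\end{proof}

We call a constraint with $|I|=2$ and $V=\{00,11\}$ a \emph{binary equation}.

\subsection{Functions at Linked Positions}
A position $i\in I$ is a \emph{clause position} of $(I,V)$ if $v_i=0$ for all $v\in V$, and is \emph{linked} otherwise. The next lemma shows that functions at linked positions are very restricted. Related classifications appear in~\cite{DH,CF}, and the second case below is a pivotal voter argument of the kind used for Arrow's theorem.

\begin{lemma}\label{lem:linked}
Let $V\subseteq\F_2^I$ be a subspace with no unit vector, such that $(I,V)$ is not a binary equation. Let $(g_i)_{i\in I}$ be a generalized polymorphism of $\F_2^I\setminus V$ in which no function is constant, and let $j$ be linked. Then at least one of the following holds:
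\begin{enumerate}
\item $g_j$ is affine.
\item There is a clause position $k$ such that for every $y\in g_k^{-1}(0)$, the function $g_j$ depends only on the variables in $\{c:y_c=0\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F$ be the set of linked positions. Since $V$ has no unit vector, $|F|\ge2$.

\paragraph{Case 1: $e_j+e_{j'}\in V$ for all $j'\in F$.}
Then $V$ consists of the even-weight vectors supported on $F$. If $F=I$, then $|I|\ge3$. Fixing all rows except $j$ and two others $j',j''$ gives an identity $g_j(x)+g_{j'}(y)=g_{j''}(x+y+z)+b$, with $z$ and $b$ fixed. Hence $g_j$ is affine.

Otherwise, let $k\notin F$ and $y\in g_k^{-1}(0)$, and let $x,x'$ agree on $\{c:y_c=0\}$. Put $y$ in row $k$, an element of $g_i^{-1}(0)$ in each other row $i\notin F$, and $x$ in row $j$. Fill the remaining rows so that every column has odd weight on $F$. No column lies in $V$. This stays true when $x$ is replaced by $x'$, because each changed column has a $1$ in row $k$. Both outputs vanish outside $F$, so both have odd weight on $F$. Therefore $g_j(x)=g_j(x')$.

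\paragraph{Case 2: $e_j+e_{j'}\notin V$ for some $j'\in F$.}
Consider all matrices in $\F_2^{I\times[n]}$ whose output lies in $V$; these exist as no function is constant. Call a column \emph{bad} if it lies in $V$. Each such matrix has a bad column, and we call it \emph{minimal} if it has as few as possible. A minimal matrix with a bad column $c$ has two properties.
\begin{itemize}
\item[(i)] Flipping any entry $(i,c)$ changes the value of $g_i$. Otherwise, the flip would remove a bad column and keep the output.
\item[(ii)] If $i\in F$, $c'\ne c$, and flipping $(i,c')$ changes the value of $g_i$, then column $c'$ is not bad, but becomes bad after this flip. To see this, take $v\in V$ with $v_i=1$. Flip $(i,c')$, and flip $(i',c)$ for all $i'\ne i$ with $v_{i'}=1$. By (i), the output changes by $v$ and stays in $V$. Column $c$ changes by $v+e_i\notin V$ and is no longer bad. By minimality, column $c'$ must have turned bad.
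\end{itemize}
A second bad column $c'$ would satisfy the hypothesis of (ii), by (i), and violate its conclusion. So a minimal matrix has exactly one bad column.

Fix a minimal matrix, with bad column $c$ and entry $b$ at $(j,c)$. By (ii), if we flip a linked entry of another column without making that column bad, then the output is unchanged and the matrix remains minimal. Such moves can flip $(j,c')$ for any $c'\ne c$. Indeed, this takes one move unless column $c'$ lies in $e_j+V$. In that case we flip $(j',c')$ and then $(j,c')$, so that the column passes through $e_j+e_{j'}+V$ and $e_{j'}+V$, neither of which is $V$.

Consequently, every $x$ with $x_c=b$ is row $j$ of a minimal matrix with the same output and the same bad column. Thus $g_j$ is constant on $\{x:x_c=b\}$, and by (i) it takes the other value on the complement. So $g_j(x)$ is $x_c$ or $1-x_c$.
\end{proof}

\section{Constructing Trees of Polymorphisms}

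\subsection{Passing to a Sequence}\label{sec:setup}
We prove Theorem~\ref{thm:main} in the following form. Let $P\subseteq\bits^L$ be signed, let $\mu$ have support $P$, and put $p_j=\Pr_{a\sim\mu}[a_j=1]$. Let $\kappa=\min_jp_j>0$, so that $\kappa\le p_j\le1-\kappa$ for all $j$.

Consider a sequence of tuples $f=(f_j)_{j\in L}$, indexed by $N$, with $f_{\bar j}=f_j^\dagger$ and with error $o(1)$ as $N\to\infty$. The number of variables $n\ge1$ may depend on $N$. We omit $N$ from the notation, and all statements are for large $N$.

\begin{proposition}\label{prop:sequence}
Along a subsequence, there are generalized polymorphisms $g$ of $P$ such that $d_{p_j}(f_j,g_j)=o(1)$ for all $j$, and $g_i=g_j$ whenever $f_i=f_j$ and $p_i=p_j$.
\end{proposition}

We keep this setting until the end of Section~\ref{sec:finish}. We will use that juntas and affine functions are well separated.

\begin{lemma}\label{lem:separation}
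Let $K\ge1$ and $p\in[\kappa,1-\kappa]$. If $h\ne h'$ and each of them is a $K$-junta or affine, then $d_p(h,h')\ge\kappa^{2K}$.
\end{lemma}
\begin{proof}
Either the nonzero function $h+h'$ is a $2K$-junta, or there is a variable whose flip always changes it. It equals $1$ with probability at least $\kappa^{2K}$ in the first case, and at least $\kappa$ in the second.
\end{proof}

\begin{definition}
A position $j$ is \emph{rigid} if there are a constant $K$ and a sequence of functions $h_j$, each a $K$-junta or affine, with $d_{p_j}(f_j,h_j)=o(1)$. Otherwise it is \emph{loose}.
\end{definition}

Pass to a subsequence with the largest possible number of rigid positions. Then loose positions stay loose along every further subsequence. Fix a common $K\ge1$ and functions $h_j$ for the rigid positions. Pass to a further subsequence so that:
\begin{itemize}
\item for each rigid $j$, the function $h_j$ is always a $K$-junta or always affine;
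\item for each rigid $j$, the function $h_j$ is always constant or never constant, and in the first case call $j$ \emph{trivial};
\item $d_{p_i}(f_i,f_j)$ converges whenever $p_i=p_j$.
\end{itemize}
Write $i\sim j$ if $p_i=p_j$ and this limit is $0$. This is an equivalence relation, $i\sim j$ implies $\bar i\sim\bar j$, and we denote the class of $j$ by $[j]$. For large $N$, if $f_i=f_j$ and $p_i=p_j$ then $i\sim j$.

The set of rigid positions is closed under $\sim$ and under the involution. By Lemma~\ref{lem:separation}, rigid positions satisfy $h_{\bar j}=h_j^\dagger$, and $h_i=h_j$ when $i\sim j$. Finally, there is a constant $\beta>0$ such that
\begin{equation}\label{eq:mass}
2\beta\le\Pr_{\pi_{p_j}}[f_j=1]\le1-2\beta\qquad\text{for every non-trivial position }j .
\end{equation}
For rigid $j$ this follows from Lemma~\ref{lem:separation}. A loose $j$ for which no such $\beta$ exists would be rigid along a subsequence.

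\begin{definition}
A tuple $g=(g_j)_{j\in L}$ is \emph{coherent} if $g_i=g_j$ whenever $i\sim j$, $g_{\bar j}=g_j^\dagger$ for all $j$, and $g_j=h_j$ for all rigid $j$.
\end{definition}
It suffices to find a coherent generalized polymorphism that is $o(1)$-close to $f$.

\subsection{Gluing Copies of the Predicate}
Let $\mathcal T_D$ be the set of words of length at most $D$ whose letters are the ordered pairs $(j,k)$ with $j\sim k$. We view it as a tree whose root is the empty word $\rt$, in which $\tau(j,k)$ is a child of $\tau$.

\begin{lemma}\label{lem:tree}
For every constant $D$ there are generalized polymorphisms $g^\tau$ of $P$, one for each $\tau\in\mathcal T_D$, such that:
\begin{enumerate}
\item $d_{p_j}(f_j,g_j^\tau)=o(1)$ for all $\tau$ and $j$;
\item $g_k^{\tau(j,k)}=g_j^\tau$ whenever $|\tau|<D$ and $j\sim k$;
\item $g_j^\tau=h_j$ for all $\tau$ and all rigid $j$.
\end{enumerate}
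\end{lemma}
\begin{proof}
We first define a gadget for each rigid $j$. It is a distribution on triples of bits $(a,b,z)$ with $\Pr[a=1]=p_j$, together with a generalized polymorphism of its support whose first function is $h_j$. Its key property is that every generalized polymorphism $(u,v,w)$ that is $o(1)$-close to this one has $u=h_j$. By Lemma~\ref{lem:separation}, it is enough to show that $u$ is affine or a $K$-junta.

\paragraph{The affine gadget.}
If $h_j$ is always affine, let $b$ be uniform and independent of $a$, and let $z=a+b$. Use the functions $(h_j,\,h_j+h_j(0),\,h_j)$. Any generalized polymorphism satisfies $u(x)+v(y)=w(x+y)$, so $u$ is affine.

\paragraph{The junta gadget.}
Otherwise, $h_j$ depends only on a set $C$ with $|C|\le K$. Let $z$ be uniform and independent of $a$. Let $b=a$ if $z=1$, and let $b$ be an independent copy of $a$ if $z=0$. The support is the predicate ``$z=0$ or $a=b$'', and we use the functions $(h_j,h_j,\AND_C)$.

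Let $c\notin C$. A uniformly random $t\in\bits^n$ has $\AND_C(t)=1$ and $t_c=0$ with probability at least $2^{-K-1}$. Since $w$ is $o(1)$-close to $\AND_C$, some $t$ has $w(t)=1$ and $t_c=0$. For every $x$, both $(x,x,t)$ and $(x+e_c,x,t)$ are inputs, and so $u(x)=v(x)=u(x+e_c)$. Thus $u$ depends only on $C$.

\paragraph{The glued distribution.}
Sample $a^\rt\sim\mu$. Going down the tree, sample $a^{\tau(j,k)}$ from $\mu$ conditioned on its $k$th bit being $a_j^\tau$. Since $p_j=p_k\in(0,1)$, this is well defined and every $a^\tau$ has law $\mu$. For each $\tau$ and each rigid $j$, sample two more bits from the gadget of $j$, conditioned on $a=a_j^\tau$. Let $\mu^*$ be the joint law of all these bits, and let $P^*$ be its support. These do not depend on $N$. An assignment lies in $P^*$ exactly when it satisfies every copy of $P$, every gadget, and every equality $a_k^{\tau(j,k)}=a_j^\tau$.

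Place $f_j$ at each position $(\tau,j)$, and the gadget functions at the remaining positions. Each of the boundedly many conditions defining $P^*$ fails with probability $o(1)$. For a copy of $P$ this is our assumption, for an equality it follows from $j\sim k$, and for a gadget from $d_{p_j}(f_j,h_j)=o(1)$. By Theorem~\ref{thm:af}, these functions are $o(1)$-close to a generalized polymorphism of $P^*$. Let $g_j^\tau$ be its function at $(\tau,j)$.

Every input to one copy of $P$, or to one gadget, extends column by column to a $P^*$-input. Hence each $g^\tau$ is a generalized polymorphism of $P$, and likewise for the gadgets, which gives the third item. In the same way, every $x\in\bits^n$ occurs as row $(\tau,j)$ of a $P^*$-input, which gives the second item.
\end{proof}

By~\eqref{eq:mass}, if $j$ is non-trivial then $g_j^\tau$ takes each value with probability at least $\beta$.

\subsection{Active Constraints}
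Fix a list of constraints as in Lemma~\ref{lem:constraints}. A constraint is \emph{active} if it is not a binary equation, contains a loose position, and contains no trivial position.

\begin{lemma}\label{lem:active}
If $(I,V)$ is not active, then every coherent tuple restricts to a generalized polymorphism of $\F_2^I\setminus V$. If $(I,V)$ is active, then all of its loose positions are clause positions.
\end{lemma}
\begin{proof}
Let $g^\rt$ be given by Lemma~\ref{lem:tree} with $D=0$.

For a binary equation on $\{i,j\}$, we have $a_i=a_{\bar j}$ for all $a\in P$. As the error is $o(1)$, this gives $i\sim\bar j$. A coherent tuple therefore has $g_i=g_j^\dagger$, as required. If all positions in $I$ are rigid, then a coherent tuple agrees with $g^\rt$ on $I$.

Suppose next that the set $J$ of trivial positions in $I$ is nonempty, and let $b\in\F_2^J$ list their constant values. We claim that no $v\in V$ has $v_J=b$, which implies that no output of a coherent tuple lies in $V$. If there were such a $v$, fix $j\in J$ and choose rows $x_i$ with $g_i^\rt(x_i)=v_i$ for all $i\ne j$. Since $e_j\notin V$, we can choose row $j$ so that no column lies in $V$. The output of $g^\rt$ is $v$, a contradiction.

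Finally, let $(I,V)$ be active and let $j$ be linked. Apply Lemma~\ref{lem:linked} to $g^\rt$. In its second case, $g_j^\rt$ depends only on the set $C$ of variables that vanish on all of $(g_k^\rt)^{-1}(0)$. Then $\beta\le(1-\kappa)^{|C|}$, so $|C|$ is bounded. Thus $g_j^\rt$ is always affine or a bounded junta, and $j$ is rigid.
\end{proof}

\section{The Implication Graph}

\begin{definition}
The \emph{implication graph} is the directed graph whose vertices are the classes of loose positions, with an edge $[i]\to[\bar j]$ whenever $i$ and $j$ are distinct loose positions of the same active constraint.
\end{definition}

This section shows that the graph is acyclic. We begin with a criterion for being close to a junta.

\begin{lemma}\label{lem:junta}
Let $p,q\in[\kappa,1-\kappa]$, let $\varphi\colon\bits^n\to\bits$, and let $Y\subseteq\bits^n$ have $\pi_q(Y)\ge\beta$. Let $T(y)=\{c:y_c\in E_c\}$, where each $E_c\subseteq\bits$ has at most one element. Suppose that the $p$-biased Fourier coefficients of $\varphi$ satisfy
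\[
\sum_{S\not\subseteq T(y)}\hat\varphi(S)^2\le\eta\qquad\text{for all }y\in Y .
\]
Then $d_p(\varphi,h)\le4\eta/\kappa$ for some Boolean function $h$ that depends on at most $1/(\beta\kappa^2)$ variables.
\end{lemma}
\begin{proof}
Let $y$ be distributed as $\pi_q$ conditioned on $Y$, and let $C=\{c:\Pr[c\in T(y)]>1-\kappa/2\}$. For $c\in C$ we have $|\E[y_c]-q|\ge\kappa/2$. Bessel's inequality, applied to the indicator of $Y$ and the degree-one characters, gives
\[
\sum_c\big(\E[y_c]-q\big)^2\le\frac{q(1-q)}{\pi_q(Y)}\le\frac1{4\beta}.
\]
Hence $|C|\le1/(\beta\kappa^2)$. If $S\not\subseteq C$, then $S\not\subseteq T(y)$ with probability at least $\kappa/2$. Averaging the hypothesis over $y$ yields $\sum_{S\not\subseteq C}\hat\varphi(S)^2\le2\eta/\kappa$. Let $M=\E[\varphi\mid x_C]$ and let $h$ be $M$ rounded to the nearest bit. By~\eqref{eq:resample},
\[
d_p(\varphi,h)=\E[\min(M,1-M)]\le2\E[M(1-M)]\le4\eta/\kappa .\qedhere
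\]
\end{proof}

\begin{lemma}\label{lem:acyclic}
The implication graph has no directed cycles, including loops.
\end{lemma}
\begin{proof}
Suppose there is a cycle of length $r\ge1$. Its edges come from active constraints $(I_s,V_s)$ and distinct loose positions $i_s,j_s\in I_s$, where $\bar{j_s}\sim i_{s+1}$ and indices are taken modulo $r$.

If $|I_s|=2$, then $P|_{I_s}=\{01,10,11\}$ by Lemma~\ref{lem:constraints}. As $\mu$ has full support on $P$, we get $p_{i_s}+p_{j_s}>1$, that is, $p_{i_{s+1}}<p_{i_s}$. This cannot hold for every $s$, so we may assume $|I_1|\ge3$. Apply Lemma~\ref{lem:tree} with $D=r$.

\paragraph{The inequality along one edge.}
Let $i,j$ be distinct loose positions of an active constraint $(I,V)$, and let $\tau$ be any node. For each $k\in I\setminus\{i,j\}$ choose a row $x_k$ with $g_k^\tau(x_k)=0$; this is possible as $k$ is non-trivial. Let $T$ be the set of columns that lie in $V$ when rows $i$ and $j$ are filled with zeros. We claim that
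\begin{equation}\label{eq:edge}
g_{\bar j}^\tau(x')\le g_i^\tau(x)\qquad\text{whenever $x$ and $x'$ agree on $T$.}
\end{equation}
Put $x$ in row $i$ and $\bar{x'}$ in row $j$. By Lemma~\ref{lem:active}, $i$ and $j$ are clause positions. So a column $c$ lying in $V$ would have $x_c=0$, $x'_c=1$ and $c\in T$, which is impossible. Hence the output is not in $V$, and in particular it is nonzero. Thus $g_i^\tau(x)=1$ or $g_j^\tau(\bar{x'})=1$, which is~\eqref{eq:edge}. Taking $x'=x$ shows that $g_{\bar j}^\tau\le g_i^\tau$ pointwise.

\paragraph{Going around the cycle.}
Let $\tau_1=\rt$ and $\tau_{s+1}=\tau_s(\bar{j_s},i_{s+1})$. For $1\le s<r$ we have
\[
g^{\tau_{s+1}}_{\bar{j_{s+1}}}\le g^{\tau_{s+1}}_{i_{s+1}}=g^{\tau_s}_{\bar{j_s}} .
\]
Put $u=g^\rt_{i_1}$ and $v=g^{\tau_r}_{\bar{j_r}}$, so that $v\le g^\rt_{\bar{j_1}}$. By~\eqref{eq:edge} for the first edge at the root, $v(x')\le u(x)$ whenever $x$ and $x'$ agree on a set $T$ arising from that edge.

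Let $\varphi=f_{i_1}$ and $p=p_{i_1}$. Since $\bar{j_r}\sim i_1$, the quantity $\eta=d_p(\varphi,u)+d_p(\varphi,v)$ is $o(1)$. If $x,x'$ agree on $T$ while $\varphi(x)=0$ and $\varphi(x')=1$, then $\varphi(x)\ne u(x)$ or $\varphi(x')\ne v(x')$. By~\eqref{eq:resample},
\[
\sum_{S\not\subseteq T}\hat\varphi(S)^2\le\eta\qquad\text{for every such }T .
\]

\paragraph{Varying the set $T$.}
Choose $k\in I_1\setminus\{i_1,j_1\}$ and fix all rows outside $\{i_1,j_1,k\}$. Let row $k$ be any $y$ in $Y=(g_k^\rt)^{-1}(0)$, and recall that $\pi_{p_k}(Y)\ge\beta$. Whether $c\in T$ depends only on $y_c$. Since $e_k\notin V_1$, at most one value of $y_c$ puts $c$ in $T$. Lemma~\ref{lem:junta} now shows that $f_{i_1}$ is $o(1)$-close to a bounded junta. This contradicts that $i_1$ is loose.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: Correcting the Functions}\label{sec:finish}

For a loose class $A$, let $\ell(A)$ be the number of edges in a longest directed path ending at $A$. By Lemma~\ref{lem:acyclic}, $\ell(A)\le|L|-1$, and $\ell$ increases strictly along edges. For a loose position $j$ define
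\[
w(j)=\ell([j])-\ell([\bar j]) .
\]
Then $w$ is constant on classes and $w(\bar j)=-w(j)$. If $i\ne j$ are loose positions of the same active constraint, then both $[i]\to[\bar j]$ and $[j]\to[\bar i]$ are edges, and therefore
\begin{equation}\label{eq:weights}
w(i)+w(j)<0 .
\end{equation}
Throughout this section, $(g^\tau)$ is given by Lemma~\ref{lem:tree} with $D=|L|$.

\subsection{Propagating Forced Values}
For each loose class $A$ we define a set $Z_A\subseteq\bits^n$, on which the corrected function will vanish. It consists of the points produced by two rules.
\begin{enumerate}
\item \textbf{Initialization:} if $g_j^\tau(x)=0$ for all $\tau\in\mathcal T_D$ and all $j\in A$, put $x$ in $Z_A$.
\item \textbf{Propagation:} let $(I,V)$ be active, let $j\in I$ satisfy $\bar j\in A$, and let $(x_i)_{i\in I}$ be a matrix with no column in $V$. Suppose that $x_i\in Z_{[i]}$ for all loose $i\in I\setminus\{j\}$. Suppose also that $V$ contains the vector with entries $h_i(x_i)$ at the rigid positions and $0$ at the loose ones. Then put $\bar{x_j}$ in $Z_A$.
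\end{enumerate}
Each class $[i]$ consulted by the second rule has an edge to $A$. So the sets are well defined by induction on $\ell(A)$.

\begin{lemma}\label{lem:consistent}
There are no loose $j$ and $x\in\bits^n$ such that $x\in Z_{[j]}$ and $\bar x\in Z_{[\bar j]}$.
\end{lemma}
\begin{proof}
We prove the following by induction on $\ell(A)$:
\begin{equation}\label{eq:replay}
g_k^\tau(x)=0\qquad\text{whenever }x\in Z_A,\ k\in A\text{ and }|\tau|\le D-1-\ell(A).
\end{equation}
This is clear if $x$ comes from initialization. Otherwise $x=\bar{x_j}$, in the notation of the propagation rule. Let $\sigma=\tau(k,\bar j)$. Each loose $i\in I\setminus\{j\}$ has $\ell([i])\le\ell(A)-1$, so $|\sigma|\le D-1-\ell([i])$, and induction gives $g_i^\sigma(x_i)=0$. Each rigid $i$ has $g_i^\sigma=h_i$. The output of $g^\sigma$ on $(x_i)_{i\in I}$ is not in $V$, so we must have $g_j^\sigma(x_j)=1$. Hence
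\[
g_k^\tau(x)=g_{\bar j}^\sigma(\bar{x_j})=1-g_j^\sigma(x_j)=0,
\]
which proves~\eqref{eq:replay}.

Since $\ell(A)\le D-1$, we may take $\tau=\rt$ for every class. A pair $j,x$ as in the statement would give $g_j^\rt(x)=g_{\bar j}^\rt(\bar x)=0$, although these two functions are dual.
\end{proof}

\subsection{Completing the Assignment}

\begin{proof}[Proof of Proposition~\ref{prop:sequence}]
For rigid $j$ let $g_j=h_j$. For loose $j$ let $g_j(x)=0$ if $x\in Z_{[j]}$, and let $g_j(x)=1$ if $\bar x\in Z_{[\bar j]}$. These cases are disjoint by Lemma~\ref{lem:consistent}. On all remaining points, set
\[
g_j(x)=\begin{cases}1&\text{if }w(j)<0,\\ \text{the first bit of }x&\text{if }w(j)=0,\\ 0&\text{if }w(j)>0.\end{cases}
\]

\paragraph{Coherence.}
The definition of $g_j$ depends only on $[j]$. We also have $g_{\bar j}=g_j^\dagger$, because $w(\bar j)=-w(j)$ and the first bit is a self-dual function.

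\paragraph{Closeness.}
Let $j$ be loose and $x\sim\pi_{p_j}$. As the tree has bounded size, with probability $1-o(1)$ we have $g_k^\tau(x)=f_j(x)$ for all $\tau$ and all $k\sim j$. If this common value is $0$, then initialization puts $x$ in $Z_{[j]}$. If it is $1$, then initialization puts $\bar x$ in $Z_{[\bar j]}$. In both cases $g_j(x)=f_j(x)$.

\paragraph{Exactness.}
Suppose that the output of $g$ on some $P$-input $(x_i)_{i\in L}$ is not in $P$. By Lemma~\ref{lem:constraints}, there is a constraint $(I,V)$ such that the output on $I$ lies in $V$, although no column of $(x_i)_{i\in I}$ does. By Lemma~\ref{lem:active}, this constraint is active, and $g_i(x_i)=0$ for all loose $i\in I$.

Let $j\in I$ be a loose position with $w(j)$ largest. By~\eqref{eq:weights}, every other loose $i\in I$ has $w(i)<0$, so $g_i(x_i)=0$ implies $x_i\in Z_{[i]}$. The propagation rule therefore applies and puts $\bar{x_j}$ in $Z_{[\bar j]}$. This gives $g_j(x_j)=1$, a contradiction.
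\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If position $j$ has the constant value $b$ on $P$, then error less than $1$ implies $f_j(b,\dots,b)=b$. We set $g_j=f_j$ and delete the position. A deleted position never has the same marginal as a remaining one, so we may assume that no position is constant.

Next, add a position $\bar j$ for each $j$, carrying the bit $1-a_j$ and the function $f_j^\dagger$. This gives a signed predicate and does not change the error. If the theorem failed for some $\eps>0$, there would be a sequence of counterexamples with error tending to $0$. This contradicts Proposition~\ref{prop:sequence}.
\end{proof}

\section{Proof of Theorem~\ref{thm:three}: Three Letters}

For $x\in\{-1,0,1\}^n$ let $\first(x)$ be its first nonzero entry, with $\first(0)=0$, and let $|x|\in\bits^n$ be its vector of absolute values. The function $\first$ is odd and vanishes only at $0$. Every odd function has to vanish there, but the test almost never looks at that point.

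\begin{proof}[Proof of Theorem~\ref{thm:three}]
First let $\Sigma=\{-1,0,1\}$, and define
\[
P=\{(a,-a,b,c,d):|a|+|b|+|c|+|d|\text{ is even}\}.
\]
To sample from $\mu$, let the number of nonzero entries among $a,b,c,d$ be $0$, $2$ or $4$ with probabilities $1/9$, $4/9$ and $4/9$. Choose their locations and signs uniformly. The support is $P$. Each entry is nonzero with probability $2/3$, so all marginals are uniform.

Write $x(i)$ for the $i$th entry of $x$, and let $f(x)=(1-|x(1)|)\cdot\first(x)$. Then $f$ is odd, and $|f(x)|=1-|x(1)|$ for all $x\ne0$. So the test can fail only when one of its rows is $0$, which has probability at most $4\cdot3^{-n}$.

Let $g$ be a polymorphism. The all-zero input gives $g(0)=-g(0)$, so $g(0)=0$. The input $(x,-x,|x|,0,0)$ shows that $|g(x)|=|g(|x|)|$. For $u,v\in\bits^n$, the input $(u,-u,v,u\oplus v,0)$ shows that $|g(u\oplus v)|=|g(u)|\oplus|g(v)|$. Therefore $|g(x)|$ is a linear function of $|x|$ over $\F_2$, with no constant term. It differs from the affine function $1-|x(1)|$, and two distinct affine functions disagree with probability at least $1/3$ under $\pi_{2/3}$. Hence $\Pr[f\ne g]\ge1/3-3^{-n}$.

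For a larger alphabet, fix a surjection $\rho\colon\Sigma\to\{-1,0,1\}$ and use the preimage of $P$. Lift $\mu$ by choosing preimages of the entries uniformly and independently, and lift $f$ to any $\tilde f$ with $\rho\circ\tilde f=f\circ\rho$. If $\tilde g$ is a polymorphism of the new predicate, then $\rho(\tilde g(x))=-\rho(\tilde g(x'))$ whenever $\rho(x')=-\rho(x)$. Thus $\rho\circ\tilde g=g\circ\rho$ for some polymorphism $g$ of $P$, and both bounds carry over.
\end{proof}

Changing $f(0)$ to $-1$ in the second position and to $1$ in the other four gives an exact generalized polymorphism. So the obstruction comes entirely from requiring the five functions to be equal.

\section{Applications}

\subsection{Testing Boolean Polymorphisms}
We prove the first item of Theorem~\ref{thm:testing}. Let $P$ be the Cartesian product of the predicates in $\Gamma$, and let $\mu$ be the product of their distributions. All marginals of $\mu$ equal $\nu$, and the polymorphisms of $P$ are exactly the common polymorphisms of $\Gamma$. Take $\delta$ from Theorem~\ref{thm:main} with $\eps/2$ in place of $\eps$, and run the test~\eqref{eq:test} independently $\lceil2/\delta\rceil$ times. A polymorphism always passes. A function that is $\eps$-far from all polymorphisms has error greater than $\delta$, and so passes with probability at most $e^{-2}$.

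\subsection{A Lower Bound over Six Letters}
We prove the second item of Theorem~\ref{thm:testing}. We use the theorem of Belovs and Blais~\cite{BB}: for some constant $\eps>0$, every $\eps$-tester for monotonicity of $H\colon\bits^n\to\bits$ under the uniform distribution makes at least $n^{1/4-o(1)}$ queries, even if it is adaptive and has two-sided error.

Let $\Sigma=\{-1,0,1\}\times\bits$, and define
\[
P=\big\{\big((r,y),\,(-r,y),\,(s,y),\,(t,z)\big):r\ne0\text{ or }y\le z\big\}.
\]
Sample $r,s,t,y$ uniformly and independently. Let $z=1$ with probability $1$ if $(r,y)=(0,1)$, with probability $1/2$ if $(r,y)=(0,0)$, and with probability $3/8$ if $r\ne0$. The support is $P$. Also, $\Pr[z=1]=\frac13\cdot\frac34+\frac23\cdot\frac38=\frac12$ and $z$ is independent of $t$, so all four marginals are uniform.

Given $H\colon\bits^n\to\bits$, define $f_H(r,y)=(\first(r),H(y))$. If $H$ is monotone, then $f_H$ is a polymorphism. Indeed, $\first(r)=0$ only when $r=0$, and in that case $y\le z$ in every column, so $H(y)\le H(z)$.

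Conversely, let $g=(g',g'')$ be any polymorphism. The first and third positions show that $g''(r,y)$ depends only on $y$. The first two positions show that $g'(0,y)=0$ for all $y$. Inputs with $r=0$ and $y\le z$ then show that $g''$ is monotone. Hence, if $H$ is $\eps$-far from monotone, then $f_H$ is $\eps$-far from every polymorphism.

A query to $f_H$ costs one query to $H$. So an $\eps$-tester for the polymorphisms of $P$ gives an $\eps$-tester for monotonicity with the same number of queries, and the bound follows.

{\small
\begin{thebibliography}{CFM+22}

\bibitem[AF25]{AF}
Y.~Alekseev and Y.~Filmus.
Approximate polymorphisms of predicates.
arXiv:2506.12155; ECCC TR25-074, 2025.

\bibitem[APT79]{APT}
B.~Aspvall, M.~F. Plass, and R.~E. Tarjan.
A linear-time algorithm for testing the truth of certain quantified Boolean formulas.
\emph{Information Processing Letters}, 8(3), 1979.

\bibitem[BB16]{BB}
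A.~Belovs and E.~Blais.
A polynomial lower bound for testing monotonicity.
In \emph{STOC}, 2016.

\bibitem[BKLM24]{BKLM}
A.~Bhangale, S.~Khot, Y.~P. Liu, and D.~Minzer.
On approximability of satisfiable $k$-CSPs: VI.
arXiv preprint, 2024.

\bibitem[BKM22]{BKM}
A.~Bhangale, S.~Khot, and D.~Minzer.
On approximability of satisfiable $k$-CSPs: I.
In \emph{STOC}, 2022.

\bibitem[BLR93]{BLR}
M.~Blum, M.~Luby, and R.~Rubinfeld.
Self-testing/correcting with applications to numerical problems.
\emph{Journal of Computer and System Sciences}, 47(3), 1993.

\bibitem[CF23]{CF}
G.~Chase and Y.~Filmus.
Generalized polymorphisms.
arXiv:2305.10073, 2023.

\bibitem[CFM+22]{CFMMS}
G.~Chase, Y.~Filmus, D.~Minzer, E.~Mossel, and N.~Saurabh.
Approximate polymorphisms.
In \emph{STOC}, 2022. arXiv:2106.00093.

\bibitem[DH10]{DH}
E.~Dokow and R.~Holzman.
Aggregation of binary evaluations.
\emph{Journal of Economic Theory}, 145(2), 2010.

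\bibitem[DZ25]{DZ}
V.~David and D.~Zhuk.
On the lattice of multi-sorted relational clones on a two-element set.
arXiv:2505.06033, 2025.

\bibitem[FLMM20]{FLMM}
Y.~Filmus, N.~Lifshitz, D.~Minzer, and E.~Mossel.
AND testing and robust judgement aggregation.
In \emph{STOC}, 2020. arXiv:1911.00159.

\bibitem[FR18]{FR}
E.~Friedgut and O.~Regev.
Kneser graphs are like Swiss cheese.
\emph{Discrete Analysis}, 2018.

\bibitem[FV98]{FV}
T.~Feder and M.~Y. Vardi.
The computational structure of monotone monadic SNP and constraint satisfaction: a study through Datalog and group theory.
\emph{SIAM Journal on Computing}, 28(1), 1998.

\bibitem[Kal02]{Kalai}
G.~Kalai.
A Fourier-theoretic perspective on the Condorcet paradox and Arrow's theorem.
\emph{Advances in Applied Mathematics}, 29(3), 2002.

\bibitem[Kel12]{Keller}
N.~Keller.
A tight quantitative version of Arrow's impossibility theorem.
\emph{Journal of the European Mathematical Society}, 14(5), 2012.

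\bibitem[Lew78]{Lewis}
H.~R. Lewis.
Renaming a set of clauses as a Horn set.
\emph{Journal of the ACM}, 25(1), 1978.

\bibitem[Mos12]{Mossel}
E.~Mossel.
A quantitative Arrow theorem.
\emph{Probability Theory and Related Fields}, 154, 2012.

\bibitem[Neh13]{Nehama}
I.~Nehama.
Approximately classic judgement aggregation.
\emph{Annals of Mathematics and Artificial Intelligence}, 68, 2013.

\bibitem[O'D14]{OD}
R.~O'Donnell.
\emph{Analysis of Boolean Functions}.
Cambridge University Press, 2014.

\bibitem[Zhu17]{Zhuk}
D.~Zhuk.
Key (critical) relations preserved by a weak near-unanimity function.
\emph{Algebra Universalis}, 77, 2017. arXiv:1501.04597.

\end{thebibliography}
}

\end{document}
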